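\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Wc}{\mathcal W}
\newcommand{\gf}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
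\renewcommand{\ge}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\title[Invariant semi-Hilbert spaces: a short proof]{A Short Proof of the
Classification of Invariant Semi-Hilbert Spaces on Symmetric Siegel Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E15, 47B33, 32M15}

\begin{document}

\begin{abstract}
We give short proofs of Calzi's two classifications of strongly decent
semi-Hilbert spaces of holomorphic functions: that of the affinely invariant
spaces on irreducible symmetric tube domains, and that of the
M\"obius-invariant spaces on all irreducible symmetric Siegel domains. In each
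case we show that a single differential operator detects the seminorm. As a
by-product, the Dirichlet-type spaces are irreducible under the affine group,
whether or not the domain is of tube type.
\end{abstract}
\maketitle

\section{Introduction}

The Dirichlet seminorm $\norm{f'}_{L^2}$ on the unit disc is unchanged when $f$
is composed with an automorphism of the disc. Arazy and Fisher~\cite{AF1}
discovered that, under mild regularity assumptions, this property singles out
the Dirichlet space, even if one only asks the compositions to be uniformly
bounded.

On an irreducible symmetric domain $D$ of genus $p$, the same question arises
for each of the weighted actions
\[
U_\lambda(\phi)f=(f\circ\phi^{-1})\,(J\phi^{-1})^{\lambda/p}
\qquad(\lambda\in\R),
\]
where $J$ is the complex Jacobian. Vergne and Rossi~\cite{VR} found the
invariant reproducing kernel Hilbert spaces $\Ac_\lambda$, which are
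parametrized by the Wallach set. Faraut and Kor\'anyi~\cite{FK1} found a second
family $H_\lambda$, which generalizes the Dirichlet space. Uniqueness of the
$H_\lambda$ under isometric actions is treated in~\cite{AF2,Arazy}, and under
bounded actions on the ball in~\cite{AF2,CP}. See~\cite{Garrigos} for tube
domains, \cite{Ishi} for homogeneous Siegel domains, and~\cite{Survey} for a
survey.

Calzi~\cite{Calzi} proved two classification theorems for bounded actions in
arbitrary rank. The first concerns the affine group of a tube
domain~\cite[Theorem 3.23]{Calzi}. The second concerns the M\"obius group of
any irreducible symmetric Siegel domain~\cite[Theorems 4.3 and 4.8]{Calzi}.
(All references to~\cite{Calzi} are to the arXiv version.)

\medskip

In this paper we reprove both, with the same hypotheses, as
Theorems~\ref{teo:aff} and~\ref{teo:mob}. The second comes out slightly
stronger: the seminorm of $H_\lambda$ is always a multiple of
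$\norm{\square^b f}_{\Ac_{\lambda+2b}}$, for an explicit integer $b$. Outside
tube type, this point is left undecided in the comments
following~\cite[Theorem 4.8]{Calzi}. Compare~\cite{AMPS,CP} for the ball.

We keep the starting point of~\cite{CP,Calzi}. The null space of the seminorm
is described by differential operators with constant coefficients, and suitable
such operators map the given space onto reproducing kernel Hilbert spaces which
can be identified. What remains is to show that one operator sees the whole
seminorm, and this is where our arguments differ.
\begin{itemize}
\item In the affine case we pick the operator containing the lowest power of
$\square$. All the functions that occur then lie in one space of Laplace
transforms, where a factor can be cancelled. This refines a cancellation in
Step~I of the proof of~\cite[Theorem 3.23]{Calzi}, and makes the rest of that
three-step argument unnecessary.
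\item In the M\"obius case we apply Lie's theorem to a finite-dimensional space
of operators. This gives the seminorm and the uniqueness of the space at the
same time. The tube case needs no separate treatment, and the affine theorem is
not used.
\end{itemize}
In this way we avoid Fourier analysis on the \v Silov boundary, the equivalence
theory for representations of the triangular group, the intertwining formula
for the inversion, and the integration of Harish-Chandra modules. No result
of~\cite{CP,Calzi} is assumed. The classical facts we quote are stated in
Section~\ref{sec:prel}. The affine theorem uses only Gindikin's theorem, the
decomposition of the polynomials, and Malgrange's theorem. The M\"obius theorem
also uses the Faraut--Kor\'anyi formula and the Pieri rule.

\medskip

Section~\ref{sec:prel} fixes the notation and describes the relevant closed
subspaces of $\Hol(D)$. Section~\ref{sec:aff} deals with the affine group, and
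Section~\ref{sec:mob} with the M\"obius group.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Let $F$ be a simple Euclidean Jordan algebra of dimension $m$ and rank $r$,
with its trace form, unit $e$, cone $\Omega$, and a frame $e_1,\dots,e_r$. Let
$a$ be its Peirce constant, and put
\[
\rho_j=(j-1)a/2,\qquad\text{so that}\qquad m/r=\rho_r+1 .
\]
We follow the conventions of~\cite{FK2}. Thus $\Delta$ is the determinant,
$\Delta_\bs$ ($\bs\in\R^r$) are the generalized powers, and the triangular
group $T$ satisfies $\Delta_\bs(tx)=\Delta_\bs(te)\Delta_\bs(x)$. A
\emph{partition} is a $\bk\in\N^r$ with $k_1\ge\dots\ge k_r$; then $\Delta_\bk$
is a polynomial of degree $\abs{\bk}=\sum k_j$. We write $\one=(1,\dots,1)$,
and often $\nu$ for $\nu\one$. We also set
\[
\Gamma_\Omega(\bs)=(2\pi)^{(m-r)/2}\prod_{j=1}^r\Gamma(s_j-\rho_j),\qquad
(\bs)_\bk=\frac{\Gamma_\Omega(\bs+\bk)}{\Gamma_\Omega(\bs)}
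=\prod_{j=1}^r\prod_{i=0}^{k_j-1}(s_j-\rho_j+i).
\]

Throughout,
\[
D=\{(\zeta,z)\in E\times F_\C:\ \Im z-\Phi(\zeta,\zeta)\in\Omega\}
\]
is an irreducible symmetric Siegel domain, $n=\dim_\C E$, and $p=(n+2m)/r$.
When $n=0$, $D$ is the tube $T_\Omega=F+i\Omega$. After a linear change of
coordinates, $Z=E\times F_\C$ is a simple positive hermitian Jordan triple
system, $e$ is a maximal tripotent with Peirce spaces $F_\C$ and $E$, and a
Cayley transform maps $D$ onto the unit ball $\Dc$ of $Z$. Let $K$ be the
identity component of the group of linear automorphisms of $\Dc$. We give $Z$
the $K$-invariant scalar product for which $\abs{e_1}=1$. Functions of $z$ are
regarded as functions of $(\zeta,z)$ when convenient.

\subsection{Groups of Automorphisms}

The groups of holomorphic and of affine automorphisms of $D$ are $G$ and
$\Aff$, and a subscript $0$ indicates identity components. The operator
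$U_\lambda(\phi)$ is defined up to a unimodular factor, which never matters
below. For affine $\phi$ we normalize it as
$\Uc_\lambda(\phi)f=\abs{J\phi}^{-\lambda/p}f\circ\phi^{-1}$. We use the
following structure theory (cf.~\cite{KW,Loos,FK2}).
\begin{itemize}
\item[(G1)] A connected solvable group $G_T\subseteq\Aff_0$ acts simply
transitively on $D$. Each $\phi\in G_T$ has the form
$\phi(\zeta,z)=(\alpha(\zeta),t^*z+\beta(\zeta))$ with $t\in T$, and it
transforms $\Im z-\Phi(\zeta,\zeta)$ by $t^*$. The formula
$\chi_\bs(\phi)=\Delta_\bs(te)$ defines characters of $G_T$, and
$\chi_\one(\phi)=\abs{J\phi}^{2/p}$. The group $G_T$ is generated by its
commutators and by the maps $\delta_j(\tau)$, $\tau>0$, which act as
$\tau^2,\tau,1$ on the Peirce spaces $Z_2(e_j),Z_1(e_j),Z_0(e_j)$. One has
$\chi_\bs(\delta_j(\tau))=\tau^{2s_j}$.
\item[(G2)] The automorphism groups of $D$ and $\Dc$ have the same complexified
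Lie algebra $\gf$ of vector fields on $Z$. It is spanned by the constant fields
$\partial_v$, the Lie algebra $\kf$ of $K_\C$ (linear fields, among them the
Euler field), and homogeneous quadratic fields $Y_v$ such that $\partial_v-Y_v$
is complete on $\Dc$ ($v\in Z$). Linear parts of elements of $G_T$ lie in
$K_\C$. If $n=0$, then $\kf$ is also the complexified Lie algebra of the
connected linear automorphism group $G_0(\Omega)$ of $\Omega$. Automorphisms of
$\Dc$ extend biholomorphically to neighbourhoods of $\overline\Dc$.
\end{itemize}
For $\bs\in\R^r$ and $\phi\in G_T$ put
$\Uc_\bs(\phi)f=\chi_\bs(\phi)^{-1/2}f\circ\phi^{-1}$. For $\bs=\lambda\one$
this agrees with the previous definition.

\subsection{Polynomials and Differential Operators}

Let $\Qc$ be the space of polynomials on $Z$, with the Fischer scalar product
$\langle\,\cdot\mid\cdot\,\rangle_\Fc$. The adjoint $\partial_q$ of
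multiplication by $q\in\Qc$ is a differential operator with constant
coefficients. We abbreviate $\partial_\bk=\partial_{\Delta_\bk}
=\Delta_\bk(\partial/\partial z)$ and $\square=\partial_\Delta$. For an affine
map $\phi$ with linear part $\phi'$, the chain rule gives
\begin{equation}\label{eq:chain}
\partial_q(f\circ\phi)=(\partial_{q\circ\phi'^*}f)\circ\phi .
\end{equation}
If $\phi\in G_T$, then $\Delta_\bk\circ\phi'^*=\chi_\bk(\phi)\Delta_\bk$, so
that
\begin{equation}\label{eq:inter}
\partial_\bk\,\Uc_\bs(\phi)=\Uc_{\bs+2\bk}(\phi)\,\partial_\bk .
\end{equation}
Let $\Qc_\bk$ be the span of the $K$-orbit of $\Delta_\bk$, and put
\[
V_\bk=\{f\in\Hol(D):\ \partial_qf=0\text{ for all }q\in\Qc_\bk\}.
\]
We quote four results.
\begin{itemize}
\item[(P1)] (\cite[Theorem 2.1]{FK1}, \cite[Theorem XI.2.4]{FK2}.) $\Qc$ is the
orthogonal sum of the $\Qc_\bk$, which are irreducible and pairwise
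inequivalent $K$-modules. If $n=0$, then $\Qc_\bk$ is spanned by the
$\Delta_\bk\circ g$, $g\in G_0(\Omega)$, so its elements are divisible by
$\Delta^{k_r}$.
\item[(P2)] (Malgrange; \cite[Theorem 9.4]{Treves}.) As $D$ is convex,
$\partial_q$ maps $\Hol(D)$ onto itself for every $q\ne0$.
\item[(P3)] (Faraut--Kor\'anyi; \cite[\S3]{FK1}.) Let $f_\bk$ be the
$\Qc_\bk$-component of the Taylor series of $f\in\Hol(\Dc)$. For $\nu>p-1$,
\begin{equation}\label{eq:form}
\langle f\mid g\rangle_\nu=\sum_\bk
\frac{\langle f_\bk\mid g_\bk\rangle_\Fc}{\Gamma_\Omega(\nu+\bk)}
\end{equation}
is a multiple of the weighted Bergman scalar product, which is
$U_\nu$-invariant under all automorphisms of $\Dc$; the unweighted case is
$\nu=p$. If $t_j(w)$ are the singular values of $w\in\Dc$ and $\Kc_\bk$ is the
Fischer kernel of $\Qc_\bk$, then
$\prod_j(1-t_j(w)^2)^{-\nu}=\sum_\bk(\nu)_\bk\Kc_\bk(w,w)$ for every $\nu$.
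\item[(P4)] (Pieri rule; \cite{EHW,EW}.) The products of linear forms with
elements of $\Qc_\bk$ span $\bigoplus_j\Qc_{\bk+\bu_j}$, where $(\bu_j)$ is the
standard basis of $\R^r$ and only partitions are retained.
\end{itemize}

\subsection{Riesz Distributions}

The Riesz distribution $R_\bs$ is supported in $\overline\Omega$ and has
Laplace transform $\Delta_\bs(y^{-1})$. It is the analytic continuation in
$\bs$ of $\Gamma_\Omega(\bs)^{-1}\Delta_{\bs-m/r}(\xi)\,d\xi$ on $\Omega$,
whence
\begin{equation}\label{eq:riesz}
\Delta_\bk R_\bs=(\bs)_\bk R_{\bs+\bk}.
\end{equation}
Gindikin's theorem (\cite{Gindikin}, \cite[Theorem VII.3.2]{FK2}) states that
$R_\bs$ is a positive measure if and only if there are $x_1,\dots,x_r\ge0$ with
\[
s_j=x_j+\tfrac a2\,\#\{i<j:\ x_i>0\}\qquad(j=1,\dots,r).
\]
In particular, $R_\nu\ge0$ exactly for $\nu$ in the Wallach set
$\Wc=\{\rho_1,\dots,\rho_r\}\cup(\rho_r,\infty)$.

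\begin{lem}\label{lem:gind}
Let $\lambda\in\R$, and let $\bk$ be a partition with $R_{\lambda+2\bk}\ge0$.
Then there is $\ell\in\{0,\dots,r\}$ such that
\begin{equation}\label{eq:ell}
\lambda+2k_j>\rho_j\quad\text{for }j\le\ell,\qquad
\lambda+2k_j=\ell a/2\quad\text{for }j>\ell .
\end{equation}
Moreover $\nu=\lambda+2k_r$ belongs to $\Wc$, and $\nu>\rho_j$ whenever
$k_j>k_r$. Hence $(\nu')_{\bk-k_r}>0$ for all $\nu'\ge\nu$.
\end{lem}

\begin{proof}
If $x_j=0<x_{j+1}$, then $s_j<s_{j+1}$, which is impossible for
$\bs=\lambda+2\bk$. So the positive $x_j$ are the first $\ell$, for some
$\ell$, and this is~\eqref{eq:ell}. If $\ell=r$, then $\nu>\rho_r$. Otherwise
$\nu=\rho_{\ell+1}$, and $k_j>k_r$ forces $j\le\ell$.
\end{proof}

\subsection{Decent and Saturated Spaces}

By a semi-Hilbert space we mean a space which is complete for a Hilbert
seminorm; it is \emph{non-trivial} if the seminorm is not identically zero. The
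next definition is that of~\cite{CP,Calzi}.

\begin{deff}
Let $H\subseteq\Hol(D)$ be a semi-Hilbert space. Consider the continuous linear
functionals on $\Hol(D)$ whose restrictions to $H$ are continuous, and let
$V(H)\subseteq\Hol(D)$ be their common kernel. Then $H$ is \emph{strongly
decent} if these restrictions are weakly dense in $H'$, that is, if
$H\cap V(H)=\{f\in H:\norm f=0\}$. It is \emph{saturated} if $V(H)\subseteq H$.
\end{deff}

The functionals in question separate the points of the Fr\'echet space
$\Hol(D)/V(H)$, so the map $H\to\Hol(D)/V(H)$ has a closed graph and is
continuous. Consequently,
\begin{equation}\label{eq:cont}
\partial_q\colon H\to\Hol(D)\text{ is continuous whenever }\partial_qV(H)=0 .
\end{equation}
The following lemma is a variant of~\cite[Proposition 7.1]{CP}.

\begin{lem}\label{lem:synth}
Let $V$ be a closed subspace of $\Hol(D)$ which is stable under the
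$\partial_v$ and under $\kf$. Then there is a set $\Lambda(V)$ of partitions
such that
\[
\{q\in\Qc:\ \partial_qV=0\}=\bigoplus_{\bk\in\Lambda(V)}\Qc_\bk
\qquad\text{and}\qquad V=\bigcap_{\bk\in\Lambda(V)}V_\bk .
\]
\end{lem}

\begin{proof}
Let $I=\{q:\partial_qV=0\}$. For $X\in\kf$ we have
$[\partial_q,X]=\partial_{X^*q}$, so $I$ is $\kf$-stable, and (P1) gives the
first equality. It remains to show that every $f$ annihilated by the
$\partial_q$, $q\in I$, is annihilated by every continuous functional $\omega$
which vanishes on $V$.

Fix $w_0\in D$, and for $g\in\Hol(D)$ put $g_t(w)=g(w_0+t(w-w_0))$. Since $D$
is convex and $\omega$ is given by a compactly supported measure,
$t\mapsto\omega(g_t)$ is analytic on $[0,1]$. Its Taylor coefficients at $0$
have the form $\partial_{q_j}g(w_0)$, with $q_j$ independent of $g$. If
$g\in V$, all its derivatives at $1$ vanish, because $V$ is stable under the
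field $(w-w_0)\cdot\partial$. Thus $\partial_{q_j}g(w_0)=0$ for $g\in V$.
Applying this to the derivatives of $g$, we get $q_j\in I$. Therefore
$\omega(f_t)$ has zero Taylor series at $0$, and $\omega(f)=\omega(f_1)=0$.
\end{proof}

\section{Affinely Invariant Spaces}\label{sec:aff}

\subsection{The Spaces $\Ac_\bs$}

For $w=(\zeta,z)$ and $w'=(\zeta',z')$ in $D$, put
\[
B_\bs(w,w')=\Delta_\bs\bigg(\Big(\frac{z-\overline{z'}}{2i}
-\Phi(\zeta,\zeta')\Big)^{-1}\bigg)
=\int e^{\langle i(z-\overline{z'})/2+\Phi(\zeta,\zeta'),\,\xi\rangle}
\,dR_\bs(\xi).
\]
If $R_\bs\ge0$, this is a positive kernel. The converse follows from Bochner's
theorem, applied at the points $(0,x+ie)$, $x\in F$.

\begin{deff}
If $R_\bs\ge0$, then $\Ac_\bs$ is the Hilbert space with reproducing kernel
$B_\bs$. If $k\in\N$ and $\lambda+2k\in\Wc$, then
$\Ac_{\lambda,k}=\{f\in\Hol(D):\square^kf\in\Ac_{\lambda+2k}\}$, with seminorm
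$\norm{\square^kf}_{\Ac_{\lambda+2k}}$.
\end{deff}

By (G1), $\chi_\bs(\phi)B_\bs(\phi w,\phi w)=B_\bs(w,w)$ for $\phi\in G_T$. A
sesquiholomorphic function is determined by its values on the diagonal, so
$\Uc_\bs$ is unitary on $\Ac_\bs$. The converse below is well known
(cf.~\cite{AF2,Ishi,Calzi}).

\begin{prop}\label{prop:rkhs}
Let $\pi$ be a bounded (resp.\ isometric) representation of $G_T$ in a
semi-Hilbert space $X$. Let $L\colon X\to\Hol(D)$ be a non-zero continuous
linear map which intertwines $\pi$ and $\Uc_\bs$. Then $R_\bs\ge0$, and $L$
induces an isomorphism (resp.\ a multiple of an isometry) of $X/\ker L$ onto
$\Ac_\bs$.
\end{prop}

\begin{proof}
With the quotient norm, $L(X)$ is a reproducing kernel Hilbert space on which
$\Uc_\bs$ is bounded (resp.\ unitary). Being solvable, $G_T$ has an invariant
mean. Averaging the scalar product as in~\cite{Dixmier}, we reduce to the
unitary case. Then the kernel $\Kc$ of $L(X)$ satisfies
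$\chi_\bs(\phi)\Kc(\phi w,\phi w)=\Kc(w,w)$. By transitivity, $\Kc=cB_\bs$ on
the diagonal for some $c>0$, hence everywhere.
\end{proof}

\begin{lem}\label{lem:inj}
If $R_\bs\ge0$ and $(\bs)_\bk\ne0$, then $\partial_\bk$ is a multiple of an
isometry of $\Ac_\bs$ onto $\Ac_{\bs+2\bk}$.
\end{lem}

\begin{proof}
By~\eqref{eq:riesz}, $\partial_\bk B_\bs(\cdot,w')
=(i/2)^{\abs\bk}(\bs)_\bk B_{\bs+\bk}(\cdot,w')\neq0$. So
$\Ac_\bs\cap\ker\partial_\bk$ is a proper closed subspace of $\Ac_\bs$, and it
is invariant by~\eqref{eq:inter}. Proposition~\ref{prop:rkhs}, applied to its
inclusion in $\Hol(D)$, shows that it is $\{0\}$. Now apply
Proposition~\ref{prop:rkhs} to $L=\partial_\bk$.
\end{proof}

\subsection{The Operators Attached to an Invariant Space}

Let $H$ be a non-trivial strongly decent semi-Hilbert space. Suppose that
$U_\lambda$ acts boundedly (resp.\ isometrically) on $H$, where the group is
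either $G_0$, or $\Aff_0$ with $n=0$. Then $V(H)$ and the closure $\overline H$
of $H$ in $\Hol(D)$ are closed invariant subspaces of $\Hol(D)$.
Differentiating, we see that they are stable under
\[
\pi_\lambda(X)=X+\tfrac\lambda p\operatorname{div}X
\]
for all $X$ in the complexified Lie algebra of the group. By (G2),
Lemma~\ref{lem:synth} applies to both. Put
\[
\Lambda_H=\Lambda(V(H))\setminus\Lambda(\overline H).
\]

\begin{prop}\label{prop:red}
Under these assumptions, the following hold:
\begin{enumerate}
\item an $f\in H$ has seminorm $0$ if and only if $f\in V_\bk$ for all
$\bk\in\Lambda_H$; in particular, $\Lambda_H\ne\emptyset$;
\item if $\bk\in\Lambda_H$, then $R_{\lambda+2\bk}\ge0$, and $\partial_\bk$
induces an isomorphism (resp.\ a multiple of an isometry) of
$H/(H\cap\ker\partial_\bk)$ onto $\Ac_{\lambda+2\bk}$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) follows from strong decency and Lemma~\ref{lem:synth}, since
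$H\subseteq V_\bk$ for $\bk\in\Lambda(\overline H)$. For $\bk\in\Lambda_H$, the
operator $\partial_\bk$ is continuous on $H$ by~\eqref{eq:cont}, and non-zero
because $\bk\notin\Lambda(\overline H)$. So (2) follows from~\eqref{eq:inter}
and Proposition~\ref{prop:rkhs}.
\end{proof}

\subsection{Tube Domains}

Assume now that $n=0$. For a measure $\mu$ on $\overline\Omega$ which
integrates the functions $e^{-\langle y,\cdot\rangle}$, $y\in\Omega$, write
\[
\widehat\mu(z)=\int e^{i\langle z,\xi\rangle/2}\,d\mu(\xi)\qquad(z\in D).
\]
This transform is one-to-one and turns $\partial_q$ into multiplication by a
polynomial; for $\partial_\bk$ the polynomial is $(i/2)^{\abs\bk}\Delta_\bk$.
The formula for $B_\nu$ shows that
$\Ac_\nu=\{\widehat{\psi R_\nu}:\psi\in L^2(R_\nu)\}$ for $\nu\in\Wc$. By
Lemma~\ref{lem:inj}, therefore,
\begin{equation}\label{eq:null}
R_\nu(\{\Delta_\bk=0\})=0\qquad\text{if $\nu\in\Wc$ and $(\nu)_\bk\ne0$.}
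\end{equation}
Also, $\Ac_\nu$ is stable under composition with $g\in G_0(\Omega)$, since
$B_\nu(gz,gz')=\Delta(ge)^{-\nu}B_\nu(z,z')$.

\begin{teo}\label{teo:aff}
Assume that $n=0$, and let $\lambda\in\R$. Let $H\subseteq\Hol(D)$ be a
non-trivial strongly decent semi-Hilbert space on which $\Uc_\lambda$ is a
bounded (resp.\ isometric) representation of $\Aff_0$. Then there are
$\ell\in\{0,\dots,r\}$ and a partition $\bk$ satisfying~\eqref{eq:ell} such
that $H$ is a dense subspace of
\[
\Ac_{\lambda,k_r}+V_\bk
\]
with an equivalent (resp.\ proportional) seminorm. Here the sum carries the
seminorm which extends that of $\Ac_{\lambda,k_r}$ and vanishes on $V_\bk$.
\end{teo}

This is~\cite[Theorem 3.23]{Calzi}. The index $\bs$ used there is $\bk$ written
in reverse order, $\ker\mathcal D_\bs$ is our $V_\bk$, and the condition on
$\lambda\one+2\bs$ is~\eqref{eq:ell}.

\begin{proof}
Choose $\bk\in\Lambda_H$ with $k\coloneqq k_r$ as small as possible. By
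Proposition~\ref{prop:red} and Lemma~\ref{lem:gind}, it
satisfies~\eqref{eq:ell}. Put $\nu=\lambda+2k$ and $P=\partial_{\bk-k}$, so
that $\partial_\bk=P\square^k$. By Lemmas~\ref{lem:gind} and~\ref{lem:inj}, $P$
is a multiple of an isometry of $\Ac_\nu$ onto
$\Ac_{\lambda+2\bk}=\partial_\bk H$. We may thus define
\[
S\colon H\to\Ac_\nu\qquad\text{by}\qquad PSf=\partial_\bk f,
\]
and $S$ induces an isomorphism (resp.\ a multiple of an isometry) of $H/\ker S$
onto $\Ac_\nu$.

Let $\Ec$ be the span of all derivatives (of order $\ge0$) of the elements of
the spaces $\Ac_{\nu'}$, with $\nu'\in\Wc$ and $\nu'\ge\nu$. By
Lemma~\ref{lem:gind} and~\eqref{eq:null}, each element of $\Ec$ is the
transform of a measure which vanishes on the set $\{\Delta_{\bk-k}=0\}$. Hence
\emph{$P$ is one-to-one on $\Ec$}.

Let $\bh\in\Lambda_H$. Then $h_r\ge k$, and as above
$\partial_\bh H=\partial_{\bh-h_r}\Ac_{\lambda+2h_r}\subseteq\Ec$. Both $H$ and
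$\Ec$ are stable under $G_0(\Omega)$, so~\eqref{eq:chain} and (P1) give
$\partial_qH\subseteq\Ec$ for every $q\in\Qc_\bh$. Write such a $q$ as
$\Delta^kq'$. For $f\in H$ we have
\[
P(\partial_qf-\partial_{q'}Sf)=\partial_{q'}(\partial_\bk f-PSf)=0 .
\]
Cancelling $P$, we obtain
\begin{equation}\label{eq:main}
\partial_qf=\partial_{q'}Sf\qquad
(f\in H,\ \bh\in\Lambda_H,\ q=\Delta^kq'\in\Qc_\bh).
\end{equation}

The theorem follows from this identity. If $Sf=0$, then $\norm f=0$
by~\eqref{eq:main} and Proposition~\ref{prop:red}(1). So $\norm{Sf}_{\Ac_\nu}$
is equivalent (resp.\ proportional) to $\norm f$. Given $f\in H$, use (P2) to
solve $\square^ku=Sf$. Then $u\in\Ac_{\lambda,k}$, and $f-u\in V_\bk$
by~\eqref{eq:main} with $\bh=\bk$. The seminorm on $\Ac_{\lambda,k}+V_\bk$ is
well defined because $P$ is one-to-one on $\Ac_\nu$, and its value at $f$ is
$\norm{Sf}_{\Ac_\nu}$. Finally, $H$ is dense because $S$ is onto.
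\end{proof}

\begin{oss}
Conversely, if $\bk$ satisfies~\eqref{eq:ell}, then $\Ac_{\lambda,k_r}+V_\bk$
is $\Aff_0$-invariant with its seminorm, by~\eqref{eq:chain}. It is complete
and strongly decent, since $\partial_\bk$ maps it onto $\Ac_{\lambda+2\bk}$ and
preserves the seminorm up to a constant.
\end{oss}

\section{M\"obius-Invariant Spaces}\label{sec:mob}

In this section $n$ is arbitrary. We write $(\pr_0f)(\zeta,z)=f(0,z)$ and
\[
b=m/r-\lambda .
\]
Thus $\lambda\in m/r-1-\N$ exactly when $b$ is a positive integer.

\begin{teo}\label{teo:mob}
Let $\lambda\in\R$. If $b$ is a positive integer, there is a strongly decent
and saturated semi-Hilbert space $H_\lambda\subseteq\Hol(D)$ such that:
\begin{enumerate}
\item[(i)] $U_\lambda(\phi)$ is an isometry of $H_\lambda$ onto itself for
every $\phi\in G$;
\item[(ii)] $H_\lambda\subseteq\Ac_{\lambda,b}$ with a proportional seminorm,
and $\square^bH_\lambda=\Ac_{\lambda+2b}$;
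\item[(iii)] $\pr_0H_\lambda=\Ac_{\lambda,b}(T_\Omega)$, regarded as a space of
functions independent of $\zeta$, with a proportional seminorm. In particular,
$H_\lambda=\Ac_{\lambda,b}$ if $n=0$.
\end{enumerate}
Conversely, let $H\subseteq\Hol(D)$ be a non-trivial, strongly decent and
saturated semi-Hilbert space on which $U_\lambda$ is a bounded (resp.\
isometric) ray representation of $G_0$. Then either $\lambda\in\Wc$ and
$H=\Ac_\lambda$, or $b$ is a positive integer and $H=H_\lambda$. In both cases
the seminorms are equivalent (resp.\ proportional).
\end{teo}

This contains~\cite[Theorems 4.3 and 4.8]{Calzi}. In place of (ii), it is shown
there that $H_\lambda$ embeds continuously in $\Ac_{\lambda,b}$, and that
$\square^b$ is a multiple of an isometry on
$H_\lambda/(H_\lambda\cap\ker\square^b)$.

Let us say that $H$ is \emph{of Dirichlet type} if it satisfies the hypotheses
of the converse and $V(H)\ne\{0\}$. We shall construct one such space,
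determine $V(H)$ in general, and then compare any two of them.

\subsection{Existence in the Bounded Realization}

The space below is that of Faraut and Kor\'anyi~\cite[\S5]{FK1}. We include a
direct proof of its invariance.

\begin{prop}\label{prop:exist}
If $b$ is a positive integer, there is a space $H_\lambda$ of Dirichlet type
which satisfies \textup{(i)}.
\end{prop}

\begin{proof}
We may work on $\Dc$, since the Cayley transform $\mathcal C$ transfers
everything to $D$ through $f\mapsto(f\circ\mathcal C)(J\mathcal C)^{\lambda/p}$.
The coefficients $1/\Gamma_\Omega(\nu+\bk)$ in~\eqref{eq:form} are entire in
$\nu$. Note that
\[
\lambda+k_j-\rho_j=(k_j-b+1)+(\rho_r-\rho_j).
\]
If $k_r<b$, the last of these numbers is a pole of $\Gamma$, so
$1/\Gamma_\Omega(\lambda+\bk)=0$. If $k_r\ge b$, they are all $\ge1$, so
$0<\Gamma_\Omega(\lambda+\bk)\le C\,\Gamma_\Omega(p+\bk)$. Define
\[
H_\lambda=\{f\in\Hol(\Dc):\ \norm f_\lambda^2\coloneqq
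\langle f\mid f\rangle_\lambda<\infty\}.
\]
This is the direct sum of $V=\{f\in\Hol(\Dc):f_\bk=0\text{ for }k_r\ge b\}$,
where the seminorm vanishes, and of a non-zero Hilbert space which embeds
continuously in the Bergman space. The functionals
$f\mapsto\langle f_\bk\mid q\rangle_\Fc$, $k_r\ge b$, show that
$V(H_\lambda)=V$. So $H_\lambda$ is strongly decent and saturated, and
$1\in V$.

Let $\phi$ be an automorphism of $\Dc$ and $f$ a polynomial. The function
$f^\nu=(f\circ\phi)(J\phi)^{\nu/p}$ is entire in $\nu$ and holomorphic on a
fixed neighbourhood of $\overline\Dc$. Hence
$\norm{f^\nu_\bk}_\Fc^2/\Gamma_\Omega(p+\bk)$ decays exponentially in
$\abs\bk$, while $\Gamma_\Omega(p+\bk)/\Gamma_\Omega(\nu+\bk)$ grows at most
polynomially by Stirling's formula. Both estimates are locally uniform in
$\nu$, so $\nu\mapsto\langle f^\nu\mid f^{\bar\nu}\rangle_\nu$ is entire. By
(P3) it equals $\langle f\mid f\rangle_\nu$ for $\nu>p-1$, hence also for
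$\nu=\lambda$. Thus $\norm{U_\lambda(\phi^{-1})f}_\lambda=\norm f_\lambda$.

For general $f\in H_\lambda$, apply this to the Taylor polynomials of $f$.
Fatou's lemma gives $\norm{U_\lambda(\phi^{-1})f}_\lambda\le\norm f_\lambda$,
and equality follows on exchanging $\phi$ and $\phi^{-1}$.
\end{proof}

\subsection{The Null Space of the Seminorm}

The first part of the next proof recovers what we need from the known
description of the invariant subspaces (cf.~\cite{Orsted,FK1,Arazy}).

\begin{prop}\label{prop:null}
If $H$ is of Dirichlet type, then $b$ is a positive integer, $V(H)=V_{b\one}$,
and $b\one\in\Lambda_H$.
\end{prop}

\begin{proof}
For $\nu>p-1$, the operator $\partial_v-\pi_\nu(Y_v)$ is skew-symmetric on
$\Qc$ for $\langle\,\cdot\mid\cdot\,\rangle_\nu$, by (G2) and (P3). Comparing
degrees, we see that $\pi_\nu(Y_v)$ is the adjoint of $\partial_v$.
By~\eqref{eq:form}, for $f\in\Qc_{\bk-\bu_j}$ and $g\in\Qc_\bk$ this reads
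\begin{equation}\label{eq:raise}
\langle\pi_\nu(Y_v)f\mid g\rangle_\Fc=(\nu+k_j-1-\rho_j)\,
\big\langle\langle\,\cdot\mid v\rangle f\bigm| g\big\rangle_\Fc .
\end{equation}
Both sides are affine in $\nu$, so the identity also holds for $\nu=\lambda$.

Put $V=V(H)$ and $\Lambda=\Lambda(V)$. Since $V\ne\{0\},\Hol(D)$, the set
$\Lambda$ is non-empty and does not contain $\mathbf 0$. The polynomials in $V$
are those orthogonal to the ideal $\bigoplus_{\bk\in\Lambda}\Qc_\bk$. Let $\bk$
be minimal in $\Lambda$ for the componentwise order, and let $j$ be such that
$\bk-\bu_j$ is a partition. Then $\Qc_{\bk-\bu_j}\subseteq V$, so the left-hand
side of~\eqref{eq:raise} vanishes for $\nu=\lambda$. By (P4),
\[
k_j=\rho_j-\lambda+1 .
\]
As $k_j$ decreases and $\rho_j$ increases strictly with $j$, there is only one
such $j$. Hence $\bk=(\rho_j-\lambda+1)(\bu_1+\dots+\bu_j)$. Any two partitions
of this form are comparable, so $\bk$ is the least element of $\Lambda$. By
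(P4), $\Qc_\bk$ generates the ideal, that is, $V=V_\bk$.

Since $H\not\subseteq V$, we have $\bk\in\Lambda_H$, and so
$R_{\lambda+2\bk}\ge0$. If $j<r$, then $k_j>k_r=0$, and Lemma~\ref{lem:gind}
gives $\lambda>\rho_j$. This contradicts $k_j\ge1$. Therefore $j=r$ and
$\bk=b\one$.
\end{proof}

\subsection{Uniqueness}

From now on $b$ is a positive integer.

\begin{lem}\label{lem:rect}
Let $q\in\Qc_{b\one}$. Then $q(\delta_j(\tau)w)=O(\tau^b)$ as $\tau\to0$, for
all $j$ and all $w\in Z$. Moreover, the restriction of $q$ to $F_\C$ is a
constant multiple of $\Delta^b$.
\end{lem}

\begin{proof}
The space $\Qc_{b\one}$ is spanned by $b$-th powers of elements of $\Qc_\one$,
so we may assume that $b=1$. Take $\nu=-1$ in the expansion in (P3). The terms
of top degree show that $\Kc_\one(w,w)$ is a multiple of $\prod_jt_j(w)^2$,
whence $\abs{q}\le C\,t_1\cdots t_r$. This product vanishes on $Z_0(e_j)$,
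which has rank $r-1$. So the polynomial $\tau\mapsto q(\delta_j(\tau)w)$
vanishes at $0$. On $F_\C$ the product equals $\abs\Delta$, so $q/\Delta$ is
constant there by Liouville's theorem.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:lie}
Let $H_1$ and $H_2$ be of Dirichlet type for the same $\lambda$. If
$f_1\in H_1$, $f_2\in H_2$ and $\square^bf_1=\square^bf_2$, then
$f_1-f_2\in V_{b\one}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:null} and~\eqref{eq:cont}, the $\partial_q$ with
$q\in\Qc_{b\one}$ are continuous on $H_1$ and $H_2$. So the pairs $(f_1,f_2)$
in the statement form a closed subspace $X$ of $H_1\oplus H_2$, on which $G_T$
acts boundedly through $\Uc_\lambda$. For $q\in\Qc_{b\one}$ consider the
continuous map
\[
L_q\colon X\to\Hol(D),\qquad L_q(f_1,f_2)=\partial_q(f_1-f_2).
\]
We must show that $N=\{q\in\Qc_{b\one}:L_q=0\}$ is all of $\Qc_{b\one}$.

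The group $G_T$ acts on $\Qc_{b\one}$ by $q\mapsto q\circ\phi'^*$, and it
preserves $N$ by~\eqref{eq:chain}. Suppose that $N\ne\Qc_{b\one}$. By Lie's
theorem, applied to $\Qc_{b\one}/N$, there are $q\notin N$ and a character
$\chi$ of $G_T$ with
\[
q\circ\phi'^*\equiv\chi(\phi)\,q\pmod N\qquad(\phi\in G_T).
\]
The maps $\delta_j(\tau)$ are self-adjoint. By Lemma~\ref{lem:rect}, their
eigenvalues on $\Qc_{b\one}$ are powers $\tau^d$ with $d\ge b$. Hence (G1)
gives $\chi=\chi_{\bd/2}$, with $d_j\ge b$ for all $j$.

By~\eqref{eq:chain}, $L_q$ then intertwines the action on $X$ with
$\Uc_{\lambda+\bd}$, so $L_q(X)=\Ac_{\lambda+\bd}$ by
Proposition~\ref{prop:rkhs}. Since $\lambda+d_j\ge m/r>\rho_j$ for all $j$,
Lemma~\ref{lem:inj} shows that $\square^b$ is one-to-one on this space. But
$\square^bL_q=0$ by the definition of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:mob}]
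Let $H$ be as in the converse. If $V(H)=\{0\}$, then $\mathbf 0\in\Lambda_H$,
and Proposition~\ref{prop:red}(2) gives $\lambda\in\Wc$ and $H=\Ac_\lambda$.

Otherwise $H$ is of Dirichlet type. By Proposition~\ref{prop:null}, $b$ is a
positive integer and $V\coloneqq V_{b\one}$ is the null space of $H$.
Proposition~\ref{prop:lie}, with $H_1=H_2=H$ and $f_2=0$, gives
$H\cap\ker\square^b=V$. By Proposition~\ref{prop:red}(2),
\[
\square^bH=\Ac_{\lambda+2b},\quad\text{and $\norm f$ is equivalent (resp.\
proportional) to }\norm{\square^bf}_{\Ac_{\lambda+2b}}.
\]
This applies in particular to the space $H_\lambda$ of
Proposition~\ref{prop:exist}, and proves (ii). Given $f\in H$, choose
$g\in H_\lambda$ with $\square^bg=\square^bf$. Then
$f-g\in V\subseteq H_\lambda$ by Proposition~\ref{prop:lie}, so
$H\subseteq H_\lambda$. By symmetry, $H=H_\lambda$.

It remains to prove (iii). Put $\nu=\lambda+2b$. The functions
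$B_\nu(\cdot,(0,z'))$ do not depend on $\zeta$ and are the kernel functions of
$\Ac_\nu(T_\Omega)$. So $\Ac_\nu(T_\Omega)$ is isometrically contained in
$\Ac_\nu$, and $\pr_0$ is the orthogonal projection onto it. As $\pr_0$
commutes with $\square$, we get
$\pr_0H_\lambda\subseteq\Ac_{\lambda,b}(T_\Omega)$.

Conversely, let $u\in\Ac_{\lambda,b}(T_\Omega)$, and choose $f\in H_\lambda$
with $\square^bf=\square^bu$. The functions $f(e^{i\theta}\zeta,z)$ belong to
$H_\lambda$ and have the same image under $\square^b$, so they lie in $f+V$.
Since $V$ is closed in $\Hol(D)$, so does their mean $\pr_0f$. The function
$\pr_0f-u$ is independent of $\zeta$ and is annihilated by $\square^b$, so it
belongs to $V$ by Lemma~\ref{lem:rect}. Hence $u\in f+V\subseteq H_\lambda$ and
$u=\pr_0u$. The seminorms are proportional by (ii).
\end{proof}

\begin{oss}
By (ii) and~\eqref{eq:inter}, $\square^b$ identifies the representation of
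$G_T$ in $H_\lambda/V_{b\one}$ with $\Uc_{\lambda+2b}$ on $\Ac_{\lambda+2b}$,
which is irreducible by Proposition~\ref{prop:rkhs}. So the Hilbert space
associated with $H_\lambda$ is irreducible under $G_T$, and a fortiori under
$\Aff_0$, for every $n$.
\end{oss}

\end{document}
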